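\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newcommand{\ku}{\Bbbk}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\uno}{\mathbf 1}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\vect}{\operatorname{Vec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\FPdim}{\operatorname{FPdim}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
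\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{exa}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

\begin{document}

\title{Permutation gauging of non-semisimple modular categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{finite tensor category; modular category; crossed braided category; gauging}
\subjclass[2020]{18M15, 18M20}

\begin{abstract}
We study the gauging of finite group actions on non-degenerate braided finite tensor categories in characteristic zero, without assuming semisimplicity. Our first main result is that the action of the symmetric group on a Deligne power $\Bc^{\bt n}$ can always be gauged. This is the non-semisimple case of a conjecture of M\"uger, proved for fusion categories by Gannon and Jones. We then decide when a gauged category is modular. For any gaugeable action that preserves a pivotal structure, we show that the extensions of that structure to a crossed extension are in bijection with the equivariant structures on one simple projective object, the Frobenius--Perron object. The ribbon extensions correspond to the self-dual ones. It follows that every permutation gauging of a modular category is modular.
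\end{abstract}

\maketitle

\section*{Introduction}

Gauging produces a new braided category from a braided category with a group of symmetries. It is the categorical counterpart of the orbifold construction in conformal field theory. If a finite group $G$ acts on a non-degenerate braided category $\Bc$, one first looks for a braided $G$-crossed extension $\Ec=\oplus_{g\in G}\Ec_g$ of $\Bc$, and then takes the equivariantization $\Ec^G$; see \cite{ENO,CGPW}.

The basic example is the action of $S_n$ on $\Bc^{\bt n}$ by permutation of the factors. M\"uger \cite{Mu} conjectured that a crossed extension exists in this case, and Gannon and Jones \cite{GJ} proved it when $\Bc$ is a fusion category. The modular categories that come from small quantum groups and from logarithmic conformal field theory are not semisimple, although they still give representations of mapping class groups and invariants of 3-manifolds \cite{Ly}. When $\Bc=\Zc(\Cc)$ is a Drinfeld center, a crossed extension is provided by the relative center of $\Cc^{\bt n}\rtimes S_n$, as in \cite{GNN}. We know of no earlier treatment of a general non-semisimple $\Bc$.

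To obtain a modular category by gauging, two problems must be solved:
\begin{itemize}
\item a class in $H^4(G,\ku^\times)$ has to vanish, so that $\Ec$ exists;
\item the ribbon structure of $\Bc$ has to extend to $\Ec^G$.
\end{itemize}
The purpose of this paper is to solve both for permutation actions.

For the first problem, we prove that the action of $S_n$ on $\Bc^{\bt n}$ is gaugeable for every non-degenerate braided finite tensor category $\Bc$. More generally, the action of $G\wr S_n$ on $\Bc^{\bt n}$ is gaugeable whenever the action of $G$ on $\Bc$ is (Theorem \ref{main1}). The proof in \cite{GJ} rests on the structure of the groups $H^4(S_n,\mathbb C^\times)$. Ours uses only the cohomology of cyclic groups: we gauge a Sylow subgroup of $S_n$ one cyclic layer at a time. Gauging in stages was studied for fusion categories in \cite{CGPW}.

The second problem does not arise for unitary categories, where one has a canonical positive spherical structure. A general obstruction theory for pivotal structures on graded extensions is developed in \cite{CJ}. We evaluate the obstruction for all crossed extensions of a non-degenerate category. The tool is the \emph{Frobenius--Perron object} $Q_\Bc$, recently introduced by Etingof, Gelaki, Nikshych and Ostrik \cite{EGNO2}. We construct a bijection
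\[
\left\{\begin{array}{c}\text{extensions to $\Ec$ of the}\\ \text{pivotal structure of $\Bc$}\end{array}\right\}
\longleftrightarrow
\left\{\begin{array}{c}\text{isomorphism classes of}\\ \text{equivariant structures on $Q_\Bc$}\end{array}\right\},
\]
under which $\Ec^G$ is ribbon exactly when the equivariant object is self-dual (Theorem \ref{main2}). Applied to $Q_\Bc^{\bt n}$, it shows that every permutation gauging of a modular category is modular (Theorem \ref{main3}). These are existence results; we do not give an explicit model for the associativity constraint of $\Ec$.

\medbreak

The paper is arranged as follows. Section \ref{S:braided} collects what we need about braided finite tensor categories and the Frobenius--Perron object. In Section \ref{S:crossed} we recall crossed extensions, and we express their existence as an embedding property of $\Bc^G$. Permutation actions are gauged in Section \ref{S:perm}. Section \ref{S:pivotal} treats pivotal structures on arbitrary crossed extensions. In Section \ref{S:modular} we combine the two results and give examples.

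\section{Braided finite tensor categories}\label{S:braided}

Throughout, $\ku$ is an algebraically closed field of characteristic zero and all groups are finite. We follow the terminology of \cite{EGNO}, and we omit associativity and unit constraints. A \emph{tensor subcategory} is full and closed under subquotients. A tensor subcategory of a finite tensor category $\Cc$ with the same Frobenius--Perron dimension as $\Cc$ equals $\Cc$ \cite[Proposition 6.3.3]{EGNO}.

\subsection{Non-degeneracy}
Let $\Bc$ be a braided finite tensor category with braiding $c$. The \emph{monodromy} of $X$ and $Y$ is $c_{Y,X}c_{X,Y}$. An object is \emph{transparent} if its monodromy with every object is the identity. The category $\Bc$ is \emph{non-degenerate} if every transparent object is a direct sum of copies of $\uno$. By \cite{Sh}, this is equivalent to factorizability; in particular, it is preserved by Deligne products. It is also proved in \cite{Sh} that, for a tensor subcategory $\Dc$ of a non-degenerate $\Bc$, the centralizer $\Dc'$ satisfies
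\begin{equation}\label{centralizer}
\FPdim\Dc\cdot\FPdim\Dc'=\FPdim\Bc .
\end{equation}
A \emph{modular category} is a non-degenerate ribbon finite tensor category. It need not be semisimple.

\subsection{The Frobenius--Perron object}
Write $T=(-)^{**}$. A \emph{pivotal structure} is a monoidal natural isomorphism $j:\Id\to T$. In a braided category it determines a twist $\theta$, and $j$ is called \emph{ribbon} if $\theta_{X^*}=\theta_X^*$ for all $X$.

Assume that $\Bc$ is non-degenerate and pivotal. Let $W$ be a simple projective object. For $X\in\Bc$, the left partial pivotal trace over $X$ of the monodromy of $X$ and $W$ is a scalar $\omega_W(X)$. This defines a ring homomorphism $\omega_W:\Gr(\Bc)\to\ku$. Its values are algebraic numbers, which we regard as complex numbers through a fixed embedding. The following result builds on work of Gainutdinov and Runkel \cite{GR}.

\begin{teo}[\cite{EGNO2}]\label{FP}
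Let $\Bc$ be a non-degenerate braided finite tensor category with a pivotal structure.
\begin{itemize}
\item[(i)] Up to isomorphism, there is a unique simple projective object $Q_\Bc$ such that $\omega_{Q_\Bc}=\FPdim$.
\item[(ii)] For every simple projective object $W$,
\[
|\omega_W(Q_\Bc)\,\omega_W(Q_\Bc^*)|\le(\FPdim W)^2 .
\]
\item[(iii)] The pivotal structure is ribbon if and only if $Q_\Bc\cong Q_\Bc^*$.
\end{itemize}
\end{teo}

Part (i) is \cite[Proposition 3.2 and (10)]{EGNO2}. Part (ii) combines Proposition 4.2 and Lemma 4.3 of that paper, and part (iii) is established there after the proof of Proposition 4.2. The object $Q_\Bc$ is the \emph{Frobenius--Perron object} of $\Bc$. It depends on the pivotal structure.

\section{Group actions and crossed extensions}\label{S:crossed}

\subsection{Equivariantization}\label{S:equiv}
Let a group $G$ act on a finite tensor category $\Cc$ by tensor autoequivalences. We assume that $1\in G$ acts as the identity, and we omit the constraints of the action. An object of $\Cc^G$ is an object $X\in\Cc$ with isomorphisms $u_g:g(X)\to X$ such that $u_{gh}=u_g\, g(u_h)$. The category $\Cc^G$ is a finite tensor category of Frobenius--Perron dimension $|G|\FPdim\Cc$. The equivariant structures on multiples of $\uno$ form a tensor subcategory $\Rep G$.

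The forgetful functor $\Cc^G\to\Cc$ has the two-sided adjoint $X\mapsto\oplus_g\, g(X)$. We shall use three standard consequences.
\begin{itemize}
\item Every object of $\Cc$ is a direct summand of the underlying object of an equivariant object.
\item An equivariant object is projective if and only if its underlying object is.
\item The underlying object of a simple equivariant object is semisimple.
\end{itemize}

\subsection{Crossed extensions}
A \emph{braided $G$-crossed} finite tensor category is a $G$-graded finite tensor category $\Ec=\oplus_{g\in G}\Ec_g$ equipped with
\begin{itemize}
\item an action of $G$ such that $g(\Ec_h)\subset\Ec_{ghg^{-1}}$,
\item natural isomorphisms $c_{X,Y}:X\ot Y\to g(Y)\ot X$, for $X\in\Ec_g$ and $Y\in\Ec$,
\end{itemize}
subject to the axioms in \cite[Section 4.4.3]{DGNO}. The component $\Ec_1$ is braided, and $G$ acts on it by braided autoequivalences.

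\begin{defi}
Let $G$ act by braided autoequivalences on a non-degenerate braided finite tensor category $\Bc$. A \emph{crossed extension} of this action is a braided $G$-crossed finite tensor category $\Ec$, with all $\Ec_g\ne0$, together with a $G$-equivariant braided equivalence $\Ec_1\simeq\Bc$. The action is \emph{gaugeable} if it has a crossed extension. In that case $\Ec^G$ is called a \emph{gauging} of the action.
\end{defi}

For an equivariant object $(Y,u)$ and $X\in\Ec_g$, put
\begin{equation}\label{delta}
\delta^Y_X=(u_g\ot\id_X)\,c_{X,Y}:X\ot Y\to Y\ot X,
\end{equation}
and extend this additively to all $X\in\Ec$. These isomorphisms define the braiding of $\Ec^G$. In particular, if $V\in\Rep G$ and $X=\oplus_g X_g\in\Ec^G$, then
\begin{equation}\label{monoV}
\text{the monodromy of $V$ and $X$ acts on $V\ot X_g$ as $g\ot\id$.}
\end{equation}
Hence the centralizer of $\Rep G$ in $\Ec^G$ is $\Ec_1^G$.

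Conversely, every braided finite tensor category containing $\Rep G$ has the form $\Ec^G$. The category $\Ec$ is recovered, with its action, as the category of modules over the algebra of functions on $G$. This is \cite[Theorem 4.44]{DGNO}, which does not require semisimplicity.

\begin{lema}\label{criterion}
An action of $G$ on a non-degenerate $\Bc$ is gaugeable if and only if $\Bc^G$ is braided equivalent to a tensor subcategory of a non-degenerate braided finite tensor category $\Ac$ with
\[
\FPdim\Ac=|G|^2\FPdim\Bc .
\]
Every gauging has these properties.
\end{lema}

\begin{proof}
Let $\Ec$ be a crossed extension and $\Ac=\Ec^G$. The dimension formula holds since $\FPdim\Ec=|G|\FPdim\Bc$. Let $X\in\Ac$ be transparent. Applying \eqref{monoV} to the regular representation gives $X\in\Bc^G$. The underlying object of $X$ centralizes all underlying objects of $\Bc^G$, hence also their direct summands. So it is transparent in $\Bc$, and $X\in\Rep G$. For every $g$ there is an equivariant object with a non-zero component in $\Ec_g$. By \eqref{monoV}, $g$ acts trivially on $X$. Thus $\Ac$ is non-degenerate.

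Conversely, let $\Rep G\subset\Bc^G\subset\Ac$ be as in the statement, and write $\Ac=\Ec^G$. By \eqref{centralizer}, the centralizer $\Ec_1^G$ of $\Rep G$ has dimension $|G|\FPdim\Bc$. It contains $\Bc^G$, so the two categories coincide. De-equivariantizing, we get a $G$-equivariant braided equivalence $\Ec_1\simeq\Bc$. The set of $g$ with $\Ec_g\neq0$ is a subgroup of order $\FPdim\Ec/\FPdim\Ec_1=|G|$.
\end{proof}

\subsection{Extension theory}
We use the extension theory of \cite{ENO}, which was carried over to finite tensor categories in \cite{DN1,DN2}.

\begin{teo}[\cite{ENO,DN1,DN2}]\label{ext}
Let $G$ act on a non-degenerate braided finite tensor category $\Bc$.
\begin{itemize}
\item[(i)] The action determines a class in $H^4(G,\ku^\times)$, which vanishes if and only if the action is gaugeable. This class is compatible with pullback along group homomorphisms.
\item[(ii)] Let $\Ec$ be a crossed extension. Each $\Ec_g$ is an invertible $\Bc$-bimodule category, and the tensor product induces equivalences $\Ec_g\bt_\Bc\Ec_h\simeq\Ec_{gh}$. In particular, $Y\mapsto(-\ot Y)$ is an equivalence from $\Bc$ to the category of right exact left $\Bc$-module endofunctors of $\Ec_g$.
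\end{itemize}
\end{teo}

Let us recall where (i) comes from. Braided $G$-crossed extensions correspond to monoidal 2-functors from $G$ to the Picard 2-categorical group $\Pic(\Bc)$ \cite[Section 8]{DN2}. For non-degenerate $\Bc$, the 1-truncation of $\Pic(\Bc)$ is the categorical group of braided autoequivalences of $\Bc$; see \cite{DN1} for objects and \cite[Lemma 5.1]{EGNO2} for morphisms. The remaining homotopy group is $\ku^\times$, and the class in (i) is the pullback of the corresponding Postnikov class.

\begin{cor}\label{sylow}
Every action of a cyclic group is gaugeable. An action of $G$ is gaugeable if its restriction to a Sylow $\ell$-subgroup is gaugeable for every prime $\ell$.
\end{cor}

\begin{proof}
Since $\ku^\times$ is divisible, $H^4(C,\ku^\times)=0$ for a cyclic group $C$. A cohomology class of positive degree vanishes if its restrictions to Sylow subgroups do.
\end{proof}

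\section{Gauging permutation actions}\label{S:perm}

The Deligne product is symmetric, so $S_n$ acts on $\Bc^{\bt n}$ by braided autoequivalences. Concretely, if $\Bc$ is the category of modules over an algebra $A$, then $\Bc^{\bt n}$ is the category of modules over $A^{\ot n}$, and $S_n$ permutes the tensor factors. We call this the \emph{permutation action}. For $X\in\Bc$, the object $X^{\bt n}$ has a canonical equivariant structure. The resulting functor
\begin{equation}\label{power}
\Bc\to(\Bc^{\bt n})^{S_n},\qquad X\mapsto X^{\bt n},
\end{equation}
is monoidal, although not additive. If $G$ acts on $\Bc$ and $K\le S_n$, then the wreath product $G\wr K=G^n\rtimes K$ acts on $\Bc^{\bt n}$.

The goal of this section is the following theorem.

\begin{teo}\label{main1}
Let $\Bc$ be a non-degenerate braided finite tensor category and $n\geq1$.
\begin{itemize}
\item[(i)] The permutation action of $S_n$ on $\Bc^{\bt n}$ is gaugeable.
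\item[(ii)] If an action of $G$ on $\Bc$ is gaugeable, so is the action of $G\wr S_n$ on $\Bc^{\bt n}$.
\end{itemize}
\end{teo}

We need two lemmas. Both use the canonical braided equivalence
\begin{equation}\label{prod}
\Bc_1^{G_1}\bt\Bc_2^{G_2}\simeq(\Bc_1\bt\Bc_2)^{G_1\times G_2}.
\end{equation}
The evident functor is fully faithful, because invariants of $G_1\times G_2$ in a tensor product of Hom spaces are the tensor product of the invariants. It is an equivalence because both sides have the same dimension.

\begin{lema}\label{products}
If $G_i$ acts gaugeably on $\Bc_i$ for $i=1,2$, then $G_1\times G_2$ acts gaugeably on $\Bc_1\bt\Bc_2$.
\end{lema}

\begin{proof}
Choose $\Bc_i^{G_i}\subset\Ac_i$ as in Lemma \ref{criterion}. By \eqref{prod}, the category $\Ac_1\bt\Ac_2$ satisfies the conditions of that lemma for the product action.
\end{proof}

\begin{lema}\label{stages}
Let $K\le S_n$. Assume that the permutation action of $K$ on $\Ac^{\bt n}$ is gaugeable for every non-degenerate braided finite tensor category $\Ac$. If $G$ acts gaugeably on $\Bc$, then $G\wr K$ acts gaugeably on $\Bc^{\bt n}$.
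\end{lema}

\begin{proof}
Choose $\Bc^G\subset\Ac$ as in Lemma \ref{criterion}. By hypothesis, $(\Ac^{\bt n})^K$ is a tensor subcategory of a non-degenerate category $\widetilde\Ac$ with
\[
\FPdim\widetilde\Ac=|K|^2(\FPdim\Ac)^n=|G\wr K|^2\FPdim\Bc^{\bt n}.
\]
An equivariant structure for $G^n\rtimes K$ is the same as a $G^n$-equivariant structure together with a $K$-equivariant structure on the resulting object of $(\Bc^{\bt n})^{G^n}$. The equivalence $(\Bc^G)^{\bt n}\simeq(\Bc^{\bt n})^{G^n}$ given by \eqref{prod} is compatible with permutations of the factors. Therefore
\[
(\Bc^{\bt n})^{G\wr K}\simeq\big((\Bc^G)^{\bt n}\big)^K\subset(\Ac^{\bt n})^K\subset\widetilde\Ac ,
\]
where the equivalence is braided and both inclusions are of tensor subcategories. Lemma \ref{criterion} now applies to $\widetilde\Ac$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
(i). Fix a prime $\ell$, and let $C_\ell\le S_\ell$ be generated by an $\ell$-cycle. Define $P_m\le S_{\ell^m}$ by $P_0=1$ and $P_{m+1}=P_m\wr C_\ell$. Under the identification
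\[
\Bc^{\bt\ell^{m+1}}=(\Bc^{\bt\ell^m})^{\bt\ell},
\]
the permutation action of $P_{m+1}$ is the wreath product action built from the permutation action of $P_m$. By Corollary \ref{sylow}, the group $K=C_\ell$ satisfies the hypothesis of Lemma \ref{stages}. By induction on $m$, the action of $P_m$ on $\Bc^{\bt\ell^m}$ is gaugeable.

A Sylow $\ell$-subgroup of $S_n$ is a direct product of groups $P_m$ acting on the blocks of a partition of $\{1,\dots,n\}$. Its action is gaugeable by Lemma \ref{products}. Since $\ell$ is arbitrary, Corollary \ref{sylow} gives (i).

(ii). Part (i) holds for all non-degenerate categories, so Lemma \ref{stages} applies with $K=S_n$.
\end{proof}

\begin{rmk}
Let $G$ be a subgroup of index $n$ in a group $\Gamma$. A choice of coset representatives gives a homomorphism $\Gamma\to G\wr S_n$. By Theorems \ref{main1}(ii) and \ref{ext}(i), a gaugeable action of $G$ on $\Bc$ induces a gaugeable action of $\Gamma$ on $\Bc^{\bt n}$.
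\end{rmk}

\section{Pivotal structures on crossed extensions}\label{S:pivotal}

In this section $\Bc$ is a non-degenerate braided finite tensor category with a pivotal structure $j$. We assume that a group $G$ acts on $\Bc$ and \emph{preserves} $j$, that is, $g(j_X)=j_{g(X)}$ under the canonical isomorphism $g(TX)\cong Tg(X)$. Then $j$ is also a pivotal structure on $\Bc^G$. We fix a crossed extension $\Ec$, and we write $Q=Q_\Bc$. An \emph{extension} of $j$ is a pivotal structure on $\Ec$ whose restriction to $\Bc$ is $j$. We shall see below that every extension induces a pivotal structure on $\Ec^G$.

\begin{teo}\label{main2}
There is a bijection $J\mapsto Q_J$ from the set of extensions of $j$ to the set of isomorphism classes of objects of $\Bc^G$ with underlying object $Q$. In particular, $j$ extends to $\Ec$ if and only if $Q$ admits an equivariant structure. The pivotal structure induced by $J$ on $\Ec^G$ is ribbon if and only if $Q_J$ is self-dual.
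\end{teo}

\subsection{Two functors to the center}
The crossed braiding gives two tensor functors to the Drinfeld center of $\Ec$:
\[
\Bc\to\Zc(\Ec),\quad Y\mapsto(Y,c_{Y,-});\qquad\quad
\Ec^G\to\Zc(\Ec),\quad Y\mapsto\big(Y,(\delta^Y)^{-1}\big).
\]
The second one is fully faithful. Indeed, by \eqref{delta}, a morphism that commutes with $\delta_X$ for a non-zero $X\in\Ec_g$ commutes with $u_g$. A pivotal structure on $\Ec$ lifts to $\Zc(\Ec)$, and so it induces one on $\Ec^G$.

The double dual of a central object $(Y,\gamma)$ is $TY$, with half-braiding $T(\gamma_X)$ at $TX$. Tensor functors commute with duals. Applying the two functors above to the morphism $j_Y:Y\to TY$, we obtain, for all $X\in\Ec$,
\begin{align}
T(c_{Y,X})\,(j_Y\ot\id_{TX})&=(\id_{TX}\ot j_Y)\,c_{Y,TX}, && Y\in\Bc,\label{Tc}\\
T(\delta^Y_X)\,(\id_{TX}\ot j_Y)&=(j_Y\ot\id_{TX})\,\delta^Y_{TX}, && Y\in\Bc^G.\label{Td}
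\end{align}

\subsection{The obstruction cocycle}
The functor $T$ preserves each component $\Ec_g$. We regard it as a left $\Bc$-module autoequivalence of $\Ec_g$ through $j_Y^{-1}\ot\id:T(Y\ot X)\to Y\ot TX$.

\begin{lema}\label{jg}
For each $g\in G$ there is a natural isomorphism $j^g:\Id\to T$ on $\Ec_g$, unique up to a scalar, such that $j^g_{Y\ot X}=j_Y\ot j^g_X$ for all $Y\in\Bc$ and $X\in\Ec_g$. It also satisfies $j^g_{X\ot Y}=j^g_X\ot j_Y$.
\end{lema}

\begin{proof}
By Theorem \ref{ext}(ii), $T$ is isomorphic, as a left module functor on $\Ec_g$, to $-\ot a$ for an invertible object $a\in\Bc$.

For $Y\in\Bc^G$ and $X\in\Ec$, put $\mu_{Y,X}=\delta^Y_X\,c_{Y,X}$. This is an automorphism of $Y\ot X$, natural in $X$. By \eqref{Tc} and \eqref{Td}, the module structure of $T$ identifies $T(\mu_{Y,X})$ with $\mu_{Y,TX}$. This property is preserved by isomorphisms of left module functors. Hence
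\[
\mu_{Y,X}\ot\id_a=\mu_{Y,X\ot a},\qquad X\in\Ec_g .
\]
On the other hand, the half-braiding axioms give
\[
\mu_{Y,X\ot a}=(\delta^Y_X\ot\id_a)\,(\id_X\ot c_{a,Y}c_{Y,a})\,(c_{Y,X}\ot\id_a).
\]
Taking $X\neq0$, we conclude that $c_{a,Y}c_{Y,a}=\id$. Every object of $\Bc$ is a direct summand of such a $Y$, so $a$ is transparent and $a\cong\uno$. This proves that $j^g$ exists. It is unique up to a scalar because, by Theorem \ref{ext}(ii), the module automorphisms of $\Id_{\Ec_g}$ form the group $\Aut(\uno)=\ku^\times$.

Finally, the naturality of $j^g$ and of $c$, together with \eqref{Tc}, gives
\[
j^g_{X\ot Y}\,c_{Y,X}=T(c_{Y,X})(j_Y\ot j^g_X)=(j^g_X\ot j_Y)\,c_{Y,X}.\qedhere
\]
\end{proof}

Choose the isomorphisms $j^g$, with $j^1=j$. For $X\in\Ec_g$ and $X'\in\Ec_h$, consider the automorphism $(j^{gh}_{X\ot X'})^{-1}(j^g_X\ot j^h_{X'})$ of $X\ot X'$. By Lemma \ref{jg}, it is $\Bc$-balanced and compatible with the left action of $\Bc$. So it is a module automorphism of the equivalence $\Ec_g\bt_\Bc\Ec_h\simeq\Ec_{gh}$, and therefore a scalar:
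\begin{equation}\label{beta}
j^g_X\ot j^h_{X'}=\beta(g,h)\,j^{gh}_{X\ot X'} .
\end{equation}
Evaluating on three objects shows that $\beta$ is a 2-cocycle, and it is normalized by Lemma \ref{jg}. The uniqueness in that lemma yields the following description.

\begin{lema}\label{lambda}
The extensions of $j$ are exactly the families $J|_{\Ec_g}=\lambda(g)j^g$, where $\lambda:G\to\ku^\times$ satisfies $\lambda(g)\lambda(h)\beta(g,h)=\lambda(gh)$. They exist if and only if $\beta$ is a coboundary, and then they form a torsor over $\Hom(G,\ku^\times)$.\qed
\end{lema}

\subsection{The Frobenius--Perron object of a gauging}
The action of $G$ preserves the braiding, the pivotal structure and Frobenius--Perron dimensions. By Theorem \ref{FP}(i), $g(Q)\cong Q$ for all $g$. Since $Q$ is simple, the obstruction to an equivariant structure on $Q$ is a class in $H^2(G,\ku^\times)$. When it vanishes, the isomorphism classes of equivariant structures form a torsor over $\Hom(G,\ku^\times)$. A character $\chi$ acts by tensoring with $\ku_\chi\in\Rep G$.

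For an extension $J$ of $j$, the category $\Ec^G$ is pivotal, and it is non-degenerate by Lemma \ref{criterion}. Let $Q_J$ be its Frobenius--Perron object.

\begin{prop}\label{both}
Assume that $j$ has an extension and that $Q$ has an equivariant structure. Then each $Q_J$ belongs to $\Bc^G$ and has underlying object $Q$. The map $J\mapsto Q_J$ is a bijection onto the isomorphism classes of such objects.
\end{prop}

\begin{proof}
Fix $J$. We first locate $Q_J$.

\begin{claim}\label{claim1}
The object $Q_J$ belongs to $\Bc^G$, and its underlying object is $Q^{\oplus r}$ for some $r\ge1$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $V\in\Rep G$ be the regular representation. The pivotal structure of $\Rep G$ induced by $J$ is the usual one. By \eqref{monoV}, the partial trace over $V$ of its monodromy with $Q_J$ vanishes on the components of degree $g\neq1$. But it equals $\omega_{Q_J}(V)=|G|$ times the identity. So $Q_J\in\Bc^G$.

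By Section \ref{S:equiv}, the underlying object of $Q_J$ is a direct sum of simple projective objects. Let $W$ be one of them. The forgetful functor $\Bc^G\to\Bc$ is braided and pivotal, and it preserves Frobenius--Perron dimensions. Hence $\omega_W(Y)=\FPdim Y$ for all $Y\in\Bc^G$. Taking $Y=\oplus_g\, g(X)$, we get
\[
\sum_{g\in G}\omega_W(g(X))=|G|\FPdim X,\qquad X\in\Bc .
\]
Each summand is a ring homomorphism $\Gr(\Bc)\to\ku$, and distinct ring homomorphisms are linearly independent. Thus $\omega_W=\FPdim$ and $W\cong Q$.
\end{proof}

Let $\widetilde Q$ be $Q$ with any equivariant structure. It is simple and projective in $\Bc^G$. It is then also simple and projective in $\Ec^G$, since $\Bc^G$ is a direct summand of this abelian category. Put $d=\FPdim Q$. Computing the partial traces in $\Bc$, we find
\[
\omega_{\widetilde Q}(Q_J)=\omega_Q(Q^{\oplus r})=rd,\qquad
\omega_{\widetilde Q}(Q_J^*)=\omega_Q\big((Q^*)^{\oplus r}\big)=rd .
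\]
Theorem \ref{FP}(ii), applied to $\Ec^G$ and $W=\widetilde Q$, gives $r^2d^2\le d^2$. Therefore $r=1$.

It remains to compare the two torsors. Let $\chi\in\Hom(G,\ku^\times)$, and let $J^\chi$ be the extension equal to $\chi(g)J$ on $\Ec_g$. A simple object $Y\in\Ec^G$ is supported on one conjugacy class, on which $\chi$ takes a single value $\chi(Y)$. The left partial trace involves the inverse of the pivotal structure. So replacing $J$ by $J^\chi$ multiplies $\omega_W(Y)$ by $\chi(Y)^{-1}$, for every simple projective $W$. By \eqref{monoV}, replacing $W$ by $W\ot\ku_\chi$ multiplies $\omega_W(Y)$ by $\chi(Y)$. Hence $Q_{J^\chi}\cong Q_J\ot\ku_\chi$. Thus $J\mapsto Q_J$ is a map of torsors over $\Hom(G,\ku^\times)$, and so it is bijective.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
The last assertion is Theorem \ref{FP}(iii) for $\Ec^G$. In view of Proposition \ref{both}, it remains to show that $j$ has an extension if and only if $Q$ has an equivariant structure. We reduce to a group for which both exist.

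Let $\pi:\widehat G\to G$ be a Schur covering group, with central kernel $Z$. The inflation map $H^2(G,\ku^\times)\to H^2(\widehat G,\ku^\times)$ is zero. Let $\widehat G$ act on $\Bc$ through $\pi$. This action has the crossed extension
\[
\widehat\Ec=\bigoplus_{x\in\widehat G}\widehat\Ec_x,\qquad \widehat\Ec_x=\Ec_{\pi(x)},
\]
whose tensor product, action and crossed braiding are those of $\Ec$. The cocycle \eqref{beta} for $\widehat\Ec$ is inflated from $G$, and so is the obstruction to a $\widehat G$-equivariant structure on $Q$. Both are therefore trivial, and Proposition \ref{both} applies to $\widehat\Ec$.

Let $J$ be an extension of $j$ to $\widehat\Ec$. By Lemma \ref{lambda}, it is given by a function $\lambda:\widehat G\to\ku^\times$. Since $\beta$ is normalized,
\[
\lambda(zx)=\lambda(z)\lambda(x),\qquad z\in Z,\ x\in\widehat G .
\]
Write $Q_J=(Q,u)$. An element $z\in Z$ acts on $\Bc$ as the identity functor, so $u_z$ is a scalar.

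\begin{claim}\label{claim2}
For all $z\in Z$, we have $u_z=\lambda(z)$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $\uno_z$ be the unit object of $\Bc$, placed in the component $\widehat\Ec_z=\Bc$. Since $z$ is central, $\uno_z$ has an evident equivariant structure, and it is an invertible object of the equivariantization of $\widehat\Ec$. By \eqref{delta}, its monodromy with $Q_J$ is the scalar $u_z$. The pivotal structure $J$ acts on $\uno_z$ by $\lambda(z)$. Taking the left partial trace over $\uno_z$, we obtain
\[
1=\FPdim\uno_z=\omega_{Q_J}(\uno_z)=\lambda(z)^{-1}u_z .\qedhere
\]
\end{proof}

By Lemma \ref{lambda}, $j$ extends to $\Ec$ if and only if some extension $J$ to $\widehat\Ec$ has $\lambda|_Z=1$. Likewise, $Q$ has a $G$-equivariant structure if and only if some $\widehat G$-equivariant structure has $u_z=1$ for all $z\in Z$. By Proposition \ref{both}, every $\widehat G$-equivariant structure on $Q$ is isomorphic to some $Q_J$. Claim \ref{claim2} shows that the two conditions are equivalent.\qed

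\medbreak

When $j$ is ribbon, the theorem can be expressed by a single cohomology class.

\begin{cor}\label{mu2}
Assume that $\Bc$ is modular and that $G$ preserves its ribbon structure. The action determines a class in $H^2(G,\{\pm1\})$. For any crossed extension $\Ec$, this class vanishes if and only if $j$ has an extension to $\Ec$ that makes $\Ec^G$ modular. In particular, such an extension exists if $|G|$ is odd.
\end{cor}

\begin{proof}
By Theorem \ref{FP}(iii), there is an isomorphism $b:Q\to Q^*$, unique up to a scalar. Consider the pairs $(g,u)$, where $u:g(Q)\to Q$ is an isomorphism such that $u^*\,b\,u=g(b)$. Multiplying $u$ by a scalar $t$ multiplies the left side by $t^2$. So there are exactly two pairs for each $g$, and they form a central extension of $G$ by $\{\pm1\}$. A splitting of it is the same as an equivariant structure on $Q$ for which $b$ is equivariant, that is, a self-dual one. Now apply Theorem \ref{main2}.
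\end{proof}

\section{Modularity of permutation gaugings}\label{S:modular}

We can now put together the results of the last two sections.

\begin{teo}\label{main3}
Let $\Bc$ be a modular category, not necessarily semisimple, and let $n\ge2$. The permutation action of $S_n$ on $\Bc^{\bt n}$ has a crossed extension. For every such extension $\Ec$, the pivotal structure of $\Bc^{\bt n}$ extends to $\Ec$ in exactly two ways. Each of them makes $\Ec^{S_n}$ a modular category, of Frobenius--Perron dimension $(n!)^2(\FPdim\Bc)^n$.
\end{teo}

\begin{proof}
A crossed extension exists by Theorem \ref{main1}. By Lemma \ref{criterion}, $\Ec^{S_n}$ is non-degenerate and has the stated dimension.

The permutation action preserves the product pivotal structure of $\Bc^{\bt n}$. The object $Q_\Bc^{\bt n}$ is simple and projective, and
\[
\omega_{Q_\Bc^{\bt n}}(X_1\bt\dots\bt X_n)=\prod_{i=1}^n\omega_{Q_\Bc}(X_i)=\FPdim(X_1\bt\dots\bt X_n).
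\]
So it is the Frobenius--Perron object of $\Bc^{\bt n}$. The functor \eqref{power} gives it an equivariant structure. This equivariant object is self-dual, because $Q_\Bc\cong Q_\Bc^*$ by Theorem \ref{FP}(iii), and because a monoidal functor preserves duals. The only other equivariant structure, up to isomorphism, is obtained by tensoring with the sign representation, and it is self-dual as well. The result follows from Theorem \ref{main2}.
\end{proof}

\begin{rmk}
The same argument works for wreath products. Suppose that $G$ acts gaugeably on a modular category $\Bc$, preserves the ribbon structure, and has trivial class in Corollary \ref{mu2}. Let $\widetilde Q\in\Bc^G$ be a self-dual object with underlying object $Q_\Bc$. Then $\widetilde Q^{\bt n}$ is a self-dual $G\wr S_n$-equivariant structure on $Q_\Bc^{\bt n}$. Hence the action of $G\wr S_n$ is gaugeable and all its gaugings are modular.
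\end{rmk}

\begin{exa}
Let $u_q(\mathfrak g)$ be a small quantum group at a root of unity for which $\Bc=\Rep u_q(\mathfrak g)$ is modular. Its Frobenius--Perron object is the Steinberg module \cite[Section 3]{EGNO2}. Theorem \ref{main3} gives, for every $n\geq 2$, a non-semisimple modular category of dimension $(n!)^2(\dim u_q(\mathfrak g))^n$ that contains $(\Bc^{\bt n})^{S_n}$.
\end{exa}

The next example shows that the condition in Theorem \ref{main2} can fail, even for a semisimple category.

\begin{exa}
Let $\Gamma$ be the dihedral group of order $8$, with center $Z$, and let $G=\Gamma/Z$. The category $\Zc(\vect_\Gamma)$ is a gauging of an action of $G$ on $\Bc=\Zc(\vect_Z)$, for which $\Bc^G$ is the category of $Z$-graded representations of $\Gamma$. Multiply the canonical pivotal structure of $\Bc$ by the sign of the $Z$-degree. The result is a ribbon structure preserved by $G$. Its Frobenius--Perron object is the sign representation of $Z$, placed in degree $1$. No one-dimensional representation of $\Gamma$ is non-trivial on $Z$, so this object has no equivariant structure. By Theorem \ref{main2}, this ribbon structure extends to no crossed extension of the action.
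\end{exa}

\end{document}
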